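# A short proof of the Gelfand–MacPherson formula for the Pontrjagin classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Gelfand–MacPherson formula by putting a real plane bundle on their complex of oriented matroids and splitting it off the stabilized tangent bundle. The proof applies to every fixing cycle carried by a continuous family of flattenings, including the cycle of a smoothing. An example shows that the formula is false for unrestricted fixing cycles.

## 1. Introduction

The rational Pontrjagin classes of a triangulated manifold $X$ have been known to be combinatorial invariants since the 1950s, but cycles representing them have been hard to find. Gabrielov, Gelfand and Losik [GGL] treated $p_1$. In 1992 Gelfand and MacPherson [GM] announced a formula for all the components $\tilde p_i(X)$ of $p(X)^{-1}$. They build a finite complex $Y$ out of oriented matroids, define a rational 2-cocycle $\Omega$ on it, and cap powers of $\Omega$ with a *fixing cycle*.

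This note gives a short proof of that formula, Theorem 1 of [GM]. The printed statement needs two corrections. A factor $\frac12$ is missing from the definition of a fixing cycle. More seriously, the matroids in $Y$ are allowed to fold the stars of $X$, and this makes the formula false for some fixing cycles (§5). We prove it for every *flat* fixing cycle: one whose tangent matroids come from a continuous family of simplexwise linear embeddings of stars. The manifold need not be smoothable, and the cycle induced by a smoothing is flat. We do not decide whether flatness can be replaced by a purely combinatorial condition against folding.

The proof rests on two observations. First, the rank two matroids in $Y$ can be replaced by actual planes, which form a vector bundle $\xi$ with Euler class $\pm\frac12\Omega$. Second, a sign inequality embeds $\xi$ in the stabilized tangent bundle. The Whitney sum formula then gives the result. No curvature forms, stratifications, genericity assumptions or quasifibrations are needed.

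The closest earlier work is the full exposition by Abawonse and Anderson [AA]. It treats smooth manifolds and the fixing cycle derived from the smooth structure, using Chern–Weil theory, combinatorial differential manifolds and a circle quasifibration. It also lists errors in [GM] and uses a separation axiom for charts, so we claim no priority for noticing that the definitions need repair. The Whitney sum computation is the one indicated in [GM, §5], and the use of flattenings goes back to [GGL]. Lemma 2 is an elementary case of the contractibility of closed totally nonnegative cells [RW], and it is akin to Babson's theorem on rank two matroids [B]. Neither result is used.

## 2. Facts about oriented matroids

Let $V$ be a finite set. We regard a sign vector $c\colon V\to\{-,0,+\}$ as a point of $\mathbb R^V$ with coordinates $-1,0,1$. For $x\in\mathbb R^V$, write $x\le c$ if every nonzero $x_v$ has the sign $c(v)$.

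An oriented matroid $M$ on $V$ is specified by a set of sign vectors, its *covectors*; the axioms are in [BLSWZ]. Vectors $a_v$ spanning a space $W$ *represent* $M$ if the covectors are the sign vectors of the points of
$$L=\{(\ell(a_v))_{v\in V}:\ell\in W^*\}\subset\mathbb R^V .$$
We then say that $L$ represents $M$ as well. An element $v$ is *nonzero* if some covector is nonzero at $v$. It is in the *convex hull* of $S\subset V$ if every covector negative at $v$ is negative somewhere on $S$.

Write $M\Rightarrow N$ if all covectors of $N$ are covectors of $M$. Write $M\rightsquigarrow N$ if the ranks are equal and each covector of $N$ is $\le$ some covector of $M$. In either case $C(N)\subset C(M)$, where
$$C(M)=\{x\in\mathbb R^V: x\le c\text{ for some covector }c\text{ of }M\}.$$

We quote two textbook facts from [BLSWZ].

**(A)** Every oriented matroid of rank two is representable.

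**(B)** If $M\rightsquigarrow N$ and $c$ is a nonzero covector of $M$, then some nonzero covector of $N$ is $\le c$. (This is the duality of rank-preserving weak maps, §7.7.) Composing all such covectors gives a largest one.

**Lemma 1.** (a) *If $(a_v)$ and $L$ represent $M$, and $0\ne x\in C(M)$, then $\sum x_va_v\neq0$. Equivalently, $x$ is not orthogonal to $L$.*

(b) *Let $y$ have rank two and let $P\subset C(y)$ be a plane. If the sign vector of $x\neq0$ is a covector of $y$, then $x$ is not orthogonal to $P$.*

*Proof.* (a) Choose a covector $c$ with $x\le c$, and a functional $\ell$ with $\operatorname{sign}\ell(a_v)=c(v)$ for all $v$. Then $\sum x_v\ell(a_v)>0$.

(b) Take a plane representing $y$ and rescale the coordinates by positive factors, to obtain a representing plane $L$ that contains $x$. By (a), the inner product $P\times L\to\mathbb R$ has no kernel in $P$. The dimensions agree, so it has none in $L$. ∎

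**Lemma 2.** *If $y$ has rank two, the space $R(y)$ of planes through $0$ contained in $C(y)$ is contractible.*

*Proof.* Represent $y$ in $\mathbb R^2$. After changing the signs of some coordinates of $\mathbb R^V$, we may suppose that the nonzero vectors are $a_1,\dots,a_k$, with arguments $0\le\theta_1\le\dots\le\theta_k<\pi$. If $k=2$, then $C(y)$ is a plane and $R(y)$ is a point.

Let $k>2$, and let $\mathbf 1_j$ denote the coordinate vectors. If $\theta_j=\theta_{j+1}$ for some $j$, put $\beta=\mathbf 1_{j+1}-\mathbf 1_j$. Otherwise put $j=2$ and $\beta=\mathbf 1_1-\mathbf 1_2+\mathbf 1_3$. The linear maps
$$A_s(x)=x+s\,x_j\beta,\qquad 0\le s\le1,$$
shrink the $j$th coordinate and add the amount removed to one or both of its neighbors. They preserve $C(y)$. In the first case this holds because every covector has equal values at $j$ and $j+1$. In the second, $C(y)$ consists of the sequences $x_1,\dots,x_k$ with at most one change of sign, and $A_s$ does not increase the number of changes.

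The same descriptions show that $\beta\notin C(y)$. Since $\ker A_s\subset\mathbb R\beta$, each $A_s$ carries planes in $C(y)$ to planes in $C(y)$. Thus $R(y)$ deformation retracts onto the space of planes in $C(y)\cap\{x_j=0\}$. This space is $R(y')$, where $y'$ is the rank two matroid obtained by replacing $a_j$ with $0$. Induct on $k$. ∎

## 3. The formula

Let $X$ be a triangulated closed $n$-manifold with vertex set $V$, placed in $\mathbb R^V$ by barycentric coordinates. Write $\operatorname{St}\Delta$ for the closed star of a simplex $\Delta$. Homology and cohomology are rational. We take $X$ oriented and $n$ odd until the end of §5, where both assumptions are removed.

**Definition** ([GM]). A *chart* at $\Delta$ is an oriented matroid $t$ of rank $n+1$ on $V$ such that:

- its nonzero elements are the vertices of $\operatorname{St}\Delta$, and some covector is positive on all of them;
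- each simplex of $\operatorname{St}\Delta$ is independent and has no other nonzero element in its convex hull.

Let $Y$ be the order complex of the triples $(\Delta,t,y)$, where $t$ is a chart at $\Delta$, $y$ has rank two, and $t\Rightarrow y$. The order is
$$(\Delta,t,y)\ge(\Delta',t',y')\iff \Delta\subset\Delta',\quad t\rightsquigarrow t',\quad y\rightsquigarrow y'.$$
Define $Z$ in the same way from quadruples $(\Delta,t,y,z)$, where $z$ has rank one and $y\Rightarrow z$. Forgetting matroids gives simplicial maps $\rho\colon Z\to Y$ and $\pi\colon Y\to X$, the latter to the barycentric subdivision.

A point $u\in Y$ is interior to a unique simplex. We call the largest vertex of that simplex the *label* of $u$, and write it $(\Delta_u,t_u,y_u)$. Points near $u$ have labels $\ge$ that of $u$. The barycentric coordinates of $\pi(u)$ are positive at the vertices of $\Delta_u$.

**Proposition 1.** *There is a plane bundle $\xi\subset Y\times\mathbb R^V$ with $\xi_u\subset C(y_u)$ for all $u$, such that $\xi_u$ represents $y_u$ when $u$ is a vertex.*

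*Proof.* Choose the planes at the vertices by (A), and proceed by skeleta. On the boundary of a simplex with largest vertex $(\Delta,t,y)$, the planes already chosen lie in $R(y)$. Extend over the simplex by Lemma 2. ∎

**Proposition 2.** *There is a map $h$ over $Y$ from $Z$ to the projective line bundle $\mathbb P(\xi)$ that is a homotopy equivalence over each closed simplex of $Y$.*

*Proof.* A rank one matroid $z$ has covectors $0,\pm c$. Let $\zeta\in Z$ have coordinates $s_j>0$ at the vertices of a chain with rank one matroids $z_0\rightsquigarrow\dots\rightsquigarrow z_k$. Choose their nonzero covectors so that $c_0\ge\dots\ge c_k$; the choice is unique up to a common sign. The vector $\sum s_jc_j$ has sign vector $c_0$, which is a covector of $y_{\rho(\zeta)}$. By Lemma 1(b), its orthogonal projection to $\xi_{\rho(\zeta)}$ spans a line. Call this line $h(\zeta)$. The same formula holds on each closed simplex of $Z$, so $h$ is continuous.

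Let $q$ be a vertex of $Y$. For each nonzero covector $c$ of $y_q$, choose $x_c\in\xi_q$ with sign vector $c$, taking $x_{-c}=-x_c$. Moving each $c$ linearly to $x_c$ does not change the sign vector of $\sum s_jc_j$. It therefore deforms $h|\rho^{-1}q$ to the map $\zeta\mapsto[\sum s_jx_{c_j}]$. That map is a homeomorphism: it is the barycentric subdivision of the circle $\mathbb P(\xi_q)$, cut into cells by the coordinate hyperplanes.

Now let $\tau$ be a simplex of $Y$ with smallest vertex $q$. Send each vertex of $\rho^{-1}\tau$ into $\rho^{-1}q$ by replacing its covector $c$ with the largest covector of $y_q$ below $c$, as (B) permits. This retraction preserves the order and is $\le$ the identity, so it is a deformation retraction. (Retractions of this kind underlie the sphere bundles of [AD].) Since $\mathbb P(\xi)|\tau$ also deformation retracts to its fiber over $q$, the claim follows. ∎

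By Mayer–Vietoris, $h$ is a cohomology isomorphism over every subcomplex of $Y$, also with local coefficients pulled back from $Y$. It identifies the system $\mathcal O$ of fiber orientations of $Z$ with the orientation system of $\xi$.

We recall the cochains of [GM] and check that they exist. Define a 1-cochain $\Theta$ on $Z$, with coefficients in $\rho^*\mathcal O$, in two steps. On the oriented circle over a vertex, it has equal values on the edges and total $1$. Over an edge $\tau$, it is the cocycle with least sum of squares that extends the values on the two end circles. Extensions exist because those values represent the restrictions of a single class in $H^1(\rho^{-1}\tau)$.

Then $\delta\Theta$ vanishes over the 1-skeleton of $Y$. For a triangle $\tau$, the pair $(\rho^{-1}\tau,\rho^{-1}\partial\tau)$ has no relative 1-cochains. Its 2-cocycles therefore form the group $H^2((\tau,\partial\tau)\times S^1)=\mathbb Q$, which is pulled back from $\tau$. Hence
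$$\delta\Theta=\rho^*\Omega$$
for a 2-cochain $\Omega$ on $Y$ with coefficients in $\mathcal O$. Every simplex of $Y$ lifts to $Z$ by (B), so $\Omega$ is unique and is a cocycle. Let $\omega$ be the class of $\frac12\Omega$.

**Proposition 3.** *We have $\omega=\pm e(\xi)$, and so $p(\xi)=1+\omega^2$.*

*Proof.* The pair $(\Omega,\Theta)$ is a cocycle in the algebraic mapping cone of $\rho^*$, and it restricts to the preferred generator over each vertex. Under $h$, its class therefore corresponds to the Thom class of the circle bundle $\mathbb P(\xi)$. So $\Omega$ represents the Euler class of $\mathbb P(\xi)$, up to the sign convention. This bundle is the unit circle bundle of $\xi$ divided by $\pm1$, and its Euler class is $2e(\xi)$. ∎

**Definition.** A *fixing cycle* is a $(3n-2)$-cycle $\phi$ in $Y$ with
$$\pi_*\big((\tfrac12\Omega)^{n-1}\frown\phi\big)=[X].$$

*Remark.* In [GM] this condition is printed with $\Omega$ in place of $\frac12\Omega$. For $n>1$ that version contradicts the case $i=0$ of the formula. Moreover, no integral cycle satisfies it, because $\omega$ is an integral class.

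**Definition.** Let $B$ be a compact polyhedron or a closed manifold. A map $g\colon B\to Y$ is *represented* by a vector bundle $E$ of rank $n+1$ over $B$, with continuous sections $a_v$, if the vectors $a_v(b)$ represent $t_{g(b)}$ for every $b$. It is *flat* if these data can be chosen so that each map
$$x\mapsto\sum_v x_va_v(b)$$
is injective on the cone over $\operatorname{St}\Delta_{g(b)}$. A cycle in $Y$ is *flat* if its class is in the image of $g_*$ for some flat $g$.

No condition is placed on the matroids $y$.

**Theorem 1.** *For every flat fixing cycle $\phi$ and every $i\ge0$,*
$$\tilde p_i(X)\frown[X]=(-1)^i\,\pi_*\big((\tfrac12\Omega)^{n+2i-1}\frown\phi\big)\quad\text{in }H_{n-4i}(X).$$

The proof is in §5. It does not depend on the next section, which supplies the cycles.

## 4. Construction of fixing cycles

Fix $0<\varepsilon<1/(n+1)$. For $x\in X$, let $\Delta(x)$ be the simplex with vertices $\{v:x_v\ge\varepsilon\}$. Then $\Delta(x')\subset\Delta(x)$ for $x'$ near $x$. An *atlas* is a vector bundle $E$ of rank $n+1$ over $X$, with continuous sections $a_v$, such that the vectors $a_v(x)$ represent a chart $t(x)$ at $\Delta(x)$ for every $x$.

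A smoothing gives an atlas. By a smoothing we mean a smooth triangulation $\sigma\colon X\to M$ in Whitehead's sense [Mu, §8]. In particular, for each $o\in X$, the map $x\mapsto d\sigma_o(x-o)$ is injective on the union of the simplices containing $o$. Let $r(x)\in\Delta(x)$ have coordinates proportional to $\max(x_v-\varepsilon,0)$. The map $r$ is linearly homotopic to the identity. Choose continuous functions $\mu_v\ge0$ on $X$, positive exactly on the open sets $\{x:v\in\operatorname{St}\Delta(x)\}$. Put
$$E=(\sigma r)^*TM\oplus\mathbb R,\qquad a_v(x)=\mu_v(x)\,\big(d\sigma_{r(x)}(v-r(x)),\,1\big),\tag{1}$$
with $a_v(x)=0$ where $\mu_v(x)=0$. These sections are continuous, and $x'\mapsto\sum x'_va_v(x)$ is injective on the cone over $\operatorname{St}\Delta(x)$. This injectivity, together with the last coordinate in (1), gives the conditions for a chart.

Given any atlas, let $\mathcal Y\to X$ be the Grassmannian bundle of planes $P\subset E_x^*$. Embed $P$ in $\mathbb R^V$ by $\ell\mapsto(\ell(a_v(x)))_v$, and let $y(w)$ be the matroid it represents, where $w=(x,P)$. Then
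$$\lambda(w)=(\Delta(x),t(x),y(w))$$
is a vertex of $Y$. Strict inequalities persist under small perturbations, so $\lambda(w')\ge\lambda(w)$ for $w'$ near $w$.

**Theorem 2.** *For every atlas there is a map $f\colon\mathcal Y\to Y$ such that $f(w)$ has label $\lambda(w)$. For any such map, $\pi f$ is homotopic to the bundle projection, and $f_*[\mathcal Y]$ is the class of an integral fixing cycle, for a suitable orientation of $\mathcal Y$. For the atlas of a smoothing, this cycle is flat.*

*Proof.* The existence of $f$ is an explicit form of McCord's theorem on finite spaces [Mc]. Take a metric $d\le1$ on $\mathcal Y$, with $d(w,\emptyset)=1$. For a vertex $q$ of $Y$, let $S_q=\lambda^{-1}(q)$, let $F_q$ be the closed set where $\lambda\not\ge q$, and put
$$f_q(w)=\max\{0,\ d(w,F_q)-d(w,S_q)\}.$$
Then $f_q(w)>0$ for $q=\lambda(w)$, and $f_q(w)=0$ unless $q\le\lambda(w)$. If $q$ and $q'$ are incomparable, then $S_{q'}\subset F_q$ and $S_q\subset F_{q'}$, so $f_q(w)$ and $f_{q'}(w)$ cannot both be positive. After normalization, the $f_q$ are thus the barycentric coordinates of the required map.

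The points $x$ and $\pi f(w)$ both have positive coordinates at the vertices of $\Delta(x)$. Their coordinatewise product, normalized, is joined to each of them by a segment in $X$. This gives the homotopy.

By Lemma 1(a), orthogonal projection is an isomorphism from $f^*\xi$ to the tautological bundle $P$. Hence $f^*\omega=\pm e(P)$. The tangent bundle along the fibers of $\mathcal Y$ is $\operatorname{Hom}(P,E^*/P)$. Its rank is $2(n-1)$ and its orientation system is $f^*\mathcal O^{\otimes(n-1)}$, so $\mathcal Y$ is an orientable manifold of dimension $3n-2$.

On the fiber over $x$, any $n-1$ independent vectors of $E_x$ define a section of $(P^*)^{\oplus(n-1)}$. It has a single transverse zero, at the plane annihilating them. So $e(P)^{n-1}$ evaluates to $\pm1$ on the fiber, and we can orient $\mathcal Y$ to make $\pi_*(\omega^{n-1}\frown f_*[\mathcal Y])=[X]$.

Finally, $f$ is represented by the pullback of the atlas, and for the atlas (1) the injectivity condition holds. ∎

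*Remarks.* The cycle of [GM, §4] is assembled from products of simplices in the Grassmannian bundle over $\sigma(\Delta)$ with the dual cell of $\Delta$. On each product, $t$ is represented by the vectors $(d\sigma_o(v-o),1)$, where $o\in\Delta$ is the base point, restricted to the relevant star. That cycle is therefore flat for the same reason.

Theorem 1 also covers all other fixing cycles lying over the atlas (1), in the following sense. Suppose $X$ is subdivided into a regular cell complex with $(\Delta(x),t(x))$ constant on open cells. Form the order complex of pairs (cell, $y$) with $t\Rightarrow y$. Pulling back (1) shows that its map to $Y$ is flat.

## 5. The splitting argument

**Proposition 4.** *Let $g\colon B\to Y$ be represented by $E$, and put $\kappa=\pi g$. Suppose that $p(E)^{-1}=\kappa^*(1+\gamma_1+\gamma_2+\cdots)$ with $\gamma_i\in H^{4i}(X)$. If $\psi\in H_{3n-2}(B)$ and $\phi=g_*\psi$, then*
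$$(-1)^i\pi_*(\omega^{n+2i-1}\frown\phi)=\gamma_i\frown\pi_*(\omega^{n-1}\frown\phi).$$

*Proof.* Since $\xi_u\subset C(y_u)\subset C(t_u)$, Lemma 1(a) shows that
$$g^*\xi\to E,\qquad x\mapsto\sum_v x_va_v(b),$$
is injective on each fiber. Thus $E\cong g^*\xi\oplus\eta$, where $\eta$ has rank $n-1=2m$. By Proposition 3 and the Whitney sum formula,
$$g^*(1+\omega^2)^{-1}=p(E)^{-1}\,p(\eta).$$
As $p_k(\eta)=0$ for $k>m$, the part of degree $4(m+i)$ reads
$$(-1)^{m+i}g^*\omega^{2m+2i}=\sum_{k=0}^m\kappa^*\gamma_{m+i-k}\smile p_k(\eta),\qquad\gamma_0=1.$$
Cap with $\psi$ and push forward to $X$. The class $\kappa_*(p_k(\eta)\frown\psi)$ has dimension $n+4(m-k)$, so it vanishes for $k<m$. What remains is
$$(-1)^{m+i}\pi_*(\omega^{2m+2i}\frown\phi)=\gamma_i\frown\kappa_*(p_m(\eta)\frown\psi).$$
The case $i=0$ identifies the last factor as $(-1)^m\pi_*(\omega^{2m}\frown\phi)$. ∎

For the cycle of a smoothing, this already proves Theorem 1, since the bundle in (1) is isomorphic to $\sigma^*TM\oplus\mathbb R$.

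For general $X$ we must recall what $p(X)$ means. By Novikov's theorem, the rational Pontrjagin classes of vector bundles extend to stable characteristic classes of topological microbundles (see [KS]). The class $p(X)$ is that of the tangent microbundle.

*Proof of Theorem 1.* Write the class of $\phi$ as $g_*\psi$, with $g$ flat and $\kappa=\pi g$. By Proposition 4, it suffices to show that $p(E)=\kappa^*p(X)$.

Let $X^+=\{sx:s>0,\ x\in X\}\cong X\times\mathbb R$. The set
$$N=\{(b,x)\in B\times X^+: x_v>0\text{ for all }v\in\Delta_{g(b)}\}$$
contains the graph of $\kappa$. It is open, because $\Delta_{g(b')}\subset\Delta_{g(b)}$ for $b'$ near $b$. The map
$$N\to E,\qquad(b,x)\mapsto\sum_v\big(x_v-\kappa(b)_v\big)\,a_v(b),$$
takes that graph to the zero section, and by flatness it is injective on each fiber. It is an open embedding by invariance of domain, which holds with parameters because local degree is stable under perturbation. Hence $E$ is isomorphic, as a microbundle, to the pullback by $\kappa$ of the tangent microbundle of $X\times\mathbb R$. So $p(E)=\kappa^*p(X)$. ∎

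**A counterexample without flatness.** Let $X$ be a triangulation of $\mathbb{CP}^2\times S^1$, so that $n=5$ and $\tilde p_1(X)\neq0$. Choose distinct real numbers $s_v$, and in the trivial bundle $X\times\mathbb R^6$ put
$$a_v(x)=\mu_v(x)\,(1,s_v,s_v^2,\dots,s_v^5).$$
Any six or fewer of the nonzero vectors are independent, and all have positive first coordinate. None is in the convex hull of the others, since for small $\alpha>0$ the polynomial $(s-s_v)^2-\alpha$ is negative at $s_v$ and positive at every other $s_{v'}$.

These sections therefore form an atlas, and Theorem 2 gives an integral fixing cycle $\phi$. Proposition 4 applies with $\gamma_1=0$, and yields
$$\pi_*(\omega^6\frown\phi)=0,\qquad\text{whereas}\qquad\tilde p_1(X)\frown[X]\neq0 .$$
So Theorem 1 fails if the word "flat" is deleted. The charts in this example make simplices overlap. If such charts are removed from $Y$ by a combinatorial axiom, our proof still covers the flat cycles of the smaller complex, but we do not know whether the formula holds for its remaining fixing cycles.

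**Nonorientable and even-dimensional manifolds.** In general $[X]$ has coefficients in the orientation system $\mathcal D$ of $X$, and a fixing cycle has coefficients in $\pi^*\mathcal D\otimes\mathcal O^{\otimes(n-1)}$. Propositions 1–3 and the identity $p(E)=\kappa^*p(X)$ use neither orientability nor parity. In Theorem 2, the orientation system of $\mathcal Y$ is the pullback of this coefficient system, so $f_*[\mathcal Y]$ lies in the correct group.

Proposition 4 is unchanged for odd $n$. For even $n$, write $n-1=2m+1$, and run its proof with $g^*\omega\frown\psi$ in place of $\psi$. This class has dimension $n+4m$ and coefficients in $\kappa^*\mathcal D$, and $p_k(\eta)$ still vanishes for $k>m$. Theorems 1 and 2 thus hold in every dimension, with or without an orientation.

## References

[AA] O. Abawonse and L. Anderson, *On Gelfand and MacPherson's combinatorial formula for Pontrjagin classes*, arXiv:2210.16903.

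[AD] L. Anderson and J. F. Davis, *Mod 2 cohomology of combinatorial Grassmannians*, Selecta Math. (N.S.) **8** (2002), 161–200.

[B] E. Babson, *A combinatorial flag space*, Ph.D. thesis, MIT, 1993.

[BLSWZ] A. Björner, M. Las Vergnas, B. Sturmfels, N. White and G. Ziegler, *Oriented matroids*, 2nd ed., Cambridge Univ. Press, 1999.

[GGL] A. M. Gabrielov, I. M. Gelfand and M. V. Losik, *Combinatorial calculation of characteristic classes*, Funktsional. Anal. i Prilozhen. **9** (1975), no. 2, 12–28; no. 3, 5–26.

[GM] I. M. Gelfand and R. D. MacPherson, *A combinatorial formula for the Pontrjagin classes*, Bull. Amer. Math. Soc. (N.S.) **26** (1992), 304–309.

[KS] R. Kirby and L. Siebenmann, *Foundational essays on topological manifolds, smoothings, and triangulations*, Ann. of Math. Studies 88, Princeton Univ. Press, 1977.

[Mc] M. C. McCord, *Singular homology groups and homotopy groups of finite topological spaces*, Duke Math. J. **33** (1966), 465–474.

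[Mu] J. R. Munkres, *Elementary differential topology*, rev. ed., Ann. of Math. Studies 54, Princeton Univ. Press, 1966.

[RW] K. Rietsch and L. Williams, *Discrete Morse theory for totally non-negative flag varieties*, Adv. Math. **223** (2010), 1855–1884.
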